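# Narrow Bounds on the Survival Exponent of Annihilating Random Walks Near a Free Interface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Annihilating random walks that initially fill a half-line are studied. The survival exponent of the first particle is proved to satisfy $0.2217<\alpha_1<0.2251$, and both bounds are roots of explicit equations. This improves the upper bound $1/4$ of Frachebourg, Krapivsky and Redner, and proves and strengthens their heuristic lower bound $3\sqrt3/8\pi=0.2067\ldots$. The exponent of the $n^{\rm th}$ particle is shown to depend only on the parity of $n$. For even $n$ it lies between $0.7217$ and $1/2+(2/\pi)\ln2=0.941\ldots$. The main tool is a correlation inequality for the environment of a particle just after a collision.

---

Annihilating random walks describe the domain walls of an Ising chain at zero temperature. Their equal-time correlations are known exactly. Questions about the history of a single particle are harder, and typically lead to non-trivial persistence exponents [1].

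Frachebourg, Krapivsky and Redner (FKR) [2] posed such a question for walkers that initially fill a half-line. Their simulations indicated that the $n^{\rm th}$ particle survives with probability $S_n(t)\sim t^{-\alpha_n}$, where $\alpha_n=0.225\pm0.005$ for odd $n$ and $0.865\pm0.015$ for even $n$. They obtained $\alpha_1\le1/4$ and $\alpha_2\le3/2$, and proposed the lower bounds $3\sqrt3/8\pi$ and $3/4$ on heuristic grounds. The exponent is known exactly if the first particle is held fixed [3,4] or moves along a prescribed square-root curve [5]. However, the Pfaffian structure behind these solutions is lost on averaging over a random trajectory [6], and diffusing test particles have been treated by perturbation theory [6,7]. To our knowledge, the bounds of FKR have not been improved.

In this paper, one particle starts at each site $n\ge1$ and hops at rate $1/2$ in each direction. We write $\alpha_n$ for any limit point of $-\ln S_n(t)/\ln t$, so that a pure power law is not assumed. We address three questions.

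- Does the decay depend only on the parity of $n$? We prove that, for fixed $n$,
$$S_n(t)=S_1(t)\,t^{o(1)}\quad(n\text{ odd}),\qquad S_n(t)=S_2(t)\,t^{o(1)}\quad(n\text{ even}).\tag{1}$$

- How large is the odd exponent? Our main result is
$$0.2217<\theta_-\le\alpha_1\le\theta_+<0.2251,\tag{2}$$
where, with $\rho=3\sqrt3/4\pi$ and $0<\theta_+<1/2$,
$$\theta_-=\frac{2+3\rho-\sqrt{4+9\rho^2}}{4},\qquad \Gamma(\tfrac12-\theta_+)=2\sqrt\pi\,\Gamma(2-\theta_+).\tag{3}$$

- Is there a non-trivial upper bound on the even exponent? We show that
$$\frac12+\theta_-\le\alpha_2\le\frac12+\frac2\pi\ln2.\tag{4}$$

To settle the first question, we use the standard mapping to coalescence [2,8]. Start coalescing walkers $X_x$ from all sites $x\in\mathbb Z$, driven by Poisson arrows of rate $1/2$ on the directed bonds. The annihilating particles are then the clusters that contain an odd number of initial particles. Let $\tau_b$ be the meeting time of $X_b$ and $X_{b+1}$.

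We often use the following construction. Given the path of one walker, or of two neighbors, the walkers on the two sides can be generated from two independent *free* coalescing systems. Each walker follows its free path until it meets a given path, which it then joins.

Shift the tagged particle to the origin. Its *collisions* are the times $t_1<t_2<\cdots$ at which the cluster of $X_0$ merges with a cluster on its right. Let $N(t)$ count the collisions up to time $t$, and for $0<s<1$ put
$$G_s(t)=E\,s^{N(t)},\qquad H_s(t)=E\big[s^{N(t)};\,\tau_{-1}>t\big].\tag{5}$$
We claim that for every $s<1/2$ and odd $n$,
$$C^{-1}G_s(t)\le S_n(t)\le C\,G_{1/2}(t),\tag{6}$$
and that the same holds for even $n$ with $H$ in place of $G$. Here and below, $C$ denotes a constant that does not depend on time.

Let $\sigma(x)=\pm1$ be the parity of the number of annihilating particles of the right-hand system at sites $\le x$. Let $b_k$ be the largest label that joins $X_0$ at time $t_k$. As in [3,6], the tagged particle is not hit from the right by time $t$ exactly when the initial spins satisfy $\sigma(b_k)=1$ for all $k\le N(t)$. For independent fair spins, this has conditional probability $2^{-N(t)}$. A filled half-line has alternating spins, so a comparison is needed.

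For the upper bound in (6), let $K$ be the Markov step that replaces each $\sigma(x)$ by $\sigma(x-1)$, independently with probability $1/2$. It turns the alternating spins at $x\ge1$ into independent fair spins. Put $m(x)=[\sigma(x)+\sigma(x-1)]/2$. The spins evolve as a voter model, with generator $\mathcal L$ and flip rates $w_x=1-[m(x)^2+m(x+1)^2]/2$.

For $\sigma_A=\prod_{x\in A}\sigma(x)$ we have $K\sigma_A=\prod_{x\in A}m(x)$. Direct expansion, with $\Delta$ the lattice Laplacian, gives
$$\mathcal LK\sigma_A=K\mathcal L\sigma_A=\frac12\sum_{x\in A}\Delta m(x)\,K\sigma_{A\setminus\{x\}}+\sum_{x,\,x+1\in A}w_x\,K\sigma_{A\setminus\{x,x+1\}}.\tag{7}$$
Thus $K$ commutes with the dynamics.

Let $\Pi_a$ multiply by the indicator that $\sigma(x)=1$ for all $x\le a$. Since $K$ preserves this event, $\Pi_aK\le K\Pi_a$ on non-negative functions. Given $X_0$, the probability of no hit is a limit of products of evolution operators and projections $\Pi_a$, applied to the function $1=K1$. Moving $K$ to the left of the product shows that this probability is at most $E[2^{-N(t)}\mid X_0]$. This proves the upper bound for odd $n$.

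For even $n$, survival also requires that $X_{1-n}$ has not met $X_0$, since otherwise an odd cluster has arrived from the left. With positive probability, in the first unit of time no arrow touches the origin and $X_{-1}$ moves to $1-n$. Since removing walkers on the right cannot increase $N$, we get $S_n(t)\le CH_{1/2}(t+1)\le CH_{1/2}(t)$.

For the lower bound in (6), choose $v$ with $s=(1-e^{-2v})/2$, and condition on no arrow touching the origin before time $v$. With positive probability, the left side is then empty ($n$ odd) or holds a single particle at $-1$ ($n$ even). On the right, the mean spin solves the heat equation with boundary value $1$. It is therefore at least the solution $(-1)^xe^{-2v}$, so each spin equals $1$ with probability at least $s$.

By Harris's theorem [9], increasing events are positively correlated in an attractive spin system started from a fixed state. Hence any $k$ spins all equal $1$ with probability at least $s^k$. The Markov property at time $v$ completes the proof of (6).

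Jensen's inequality gives $G_s\ge G_{1/2}^{\log_2(1/s)}$, and similarly for $H_s$. Both functions are at least $P(\tau_{-1},\tau_0>t)$, which is of order $t^{-3/2}$. Letting $s\uparrow1/2$, we find that $S_n=G_{1/2}\,t^{o(1)}$ for odd $n$ and $S_n=H_{1/2}\,t^{o(1)}$ for even $n$. This proves (1).

Both bounds on $\alpha_1$ come from comparing the collisions of the tagged particle with a typical collision in the bulk. Let $P_t^0$ be the law of the coalescing system given $\tau_0=t$. Neighboring particles merge at unit rate. The environment of the collision under $P_t^0$ is therefore that of two adjacent occupied sites at time $t$.

Let $F(l)$ be the probability that $l$ consecutive sites are empty at time $t$, and let $p_t(l)=e^{-t}I_l(t)$ be the random walk kernel. With $\nabla$ the forward difference, duality and reflection give
$$\nabla F(l)=-p_{2t}(l)-p_{2t}(l+1),\qquad \nabla^2F(l)=\frac{l+1}{t}\,p_{2t}(l+1).\tag{8}$$
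The particle density is $c(t)=P(\tau_0>t)=-\nabla F(0)\simeq(\pi t)^{-1/2}$. The collision rate per site is $J(t)=\nabla^2F(0)\simeq(4\pi t^3)^{-1/2}$.

Two successive intervals $(x_1,x_2]$ and $(x_3,x_4]$ are both empty with probability $F_{12}F_{34}-F_{13}F_{24}+F_{14}F_{23}$, where $F_{ij}=F(x_j-x_i)$ [3,10]. By inclusion and exclusion, sites $-1$ and $0$ are occupied while $(i,j]$ is empty with probability
$$JF(j-i)-\nabla F(i)\,\nabla^2F(j)+\nabla^2F(i)\,\nabla F(j).\tag{9}$$
For $0\le z<z'$, let $\Omega$ be the event that no particle lies at a distance in $(z\sqrt t,z'\sqrt t]$ to the right of the collision. Equations (8) and (9) give
$$P_t^0(\Omega)\to\mathcal E(z,z')=\operatorname{erfc}\frac{z'-z}{2}+\frac{z'-z}{\sqrt\pi}\,e^{-(z^2+z'^2)/4}.\tag{10}$$

Now mark each collision of the tagged particle independently with probability $1-s$. If $\zeta$ is the time of the first mark, then $G_s(t)=P(\zeta>t)$. Let $P_t^s$ be the law given $\zeta=t$. The central inequality says that *the first marked collision sees an emptier environment than a typical collision*:
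$$\liminf_{t\to\infty}P_t^s(\Omega)\ge\mathcal E(z,z').\tag{11}$$

To prove this, note that a collision of the tagged particle at time $t$ means that, for some $b\ge0$, $\tau_b=t$ and $X_0$ has already joined $X_b$. Translating by $-b$ and summing over $b$ gives
$$P_t^s(\Omega)=\frac{E_t^0[WV]}{E_t^0[W]},\qquad W=E\Big[\sum_{x\le0}s^{N_x}\,\mathbf 1\{X_x\text{ joins }X_0\text{ before }t\}\,\Big|\,X_0\Big].\tag{12}$$
Here $N_x$ is the number of mergers of $X_x$ with clusters on its right strictly before $t$, and $V$ is the probability of $\Omega$ given $X_1$.

The weight $W$ increases when the path $X_0$ is moved to the left with its starting point fixed. Indeed, let $Y_x$, $x<0$, be the free walkers, and let $h_x$ be the first time that $Y_x$ reaches $X_0$. Walker $x$ contributes when $h_x<t$. In that case $N_x-1$ is the number of distinct times at which $Y_x$ first meets some $Y_j$, $x<j<0$, before time $h_j$. Moving $X_0$ to the left decreases every $h_j$. More walkers therefore contribute, and no $N_x$ increases.

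The factor $V$ increases with the path $\gamma(v)=X_1(v)-X_1(t)$, which is measured from its *final* point. Indeed, $V$ is the probability that no free walker stays strictly to the right of $\gamma$ and ends in the prescribed interval. Shifting $\gamma$ by one site is equivalent to shifting that interval, which changes $V$ by at most $c(t)$. With monotonicity, this yields
$$|V(\gamma)-V(\tilde\gamma)|\le c(t)\,\sup|\gamma-\tilde\gamma|.\tag{13}$$

These two monotonicities agree in the coordinates $M=X_1+X_0$ and $e=X_1-X_0$. Condition on the set $\mathcal T$ of jump times of the pair. The steps of $M$ are then independent fair signs. Independently, $e$ is uniform among the paths from $1$ that first reach $0$ at the last jump. Moreover,
$$X_0(v)=\tfrac12[M(v)-e(v)],\qquad \gamma(v)=\tfrac12[M(v)-M(t)+e(v)].$$
Thus both $W$ and $V$ decrease when a step of $M$ is raised, and both increase when $e$ is raised pointwise.

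With these orders, the pairs $(M,e)$ form a finite distributive lattice. The FKG inequality [11] states that increasing functions on such a lattice are positively correlated under the uniform measure. Hence
$$E_t^0[WV\mid\mathcal T]\ge E_t^0[W\mid\mathcal T]\;E_t^0[V\mid\mathcal T].\tag{14}$$

It remains to average over $\mathcal T$. Call $\mathcal T$ regular if the number of jumps up to time $v$ is within $t^{2/3}$ of $2v$ for all $v\le t$. The conditioning in $P_t^0$ costs only the power $J(t)$, so irregular sets have a probability smaller than any power of $1/t$. Since $1\le W\le C(1+|\mathcal T|+\sqrt t)$, they contribute $o(1)$ to (12).

Along any sequence of regular sets, the rescaled $M$ and $e$ converge to the same independent pair, a Brownian motion and a Brownian excursion. This follows from the theorems of Donsker and Kaigh [12]. By (13), $E_t^0[V\mid\mathcal T]=E_t^0[V]+o(1)$ uniformly over regular sets. Equations (10), (12) and (14) now give (11).

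The same construction shows that, under $P_t^s$, each site to the right of the collision is occupied with probability at most $c(t)$.

We first deduce the upper bound on $\alpha_1$. Let $k_t$ be the law of the next collision time after $\zeta$, given $\zeta=t$. The index of the first mark is geometric and independent of the walks. The law $\nu$ of $\zeta$ therefore obeys
$$\nu=(1-s)\,\mathrm{law}(t_1)+s\int\nu(dt)\,k_t .$$
Iterating shows that $\zeta$ has the law of a Markov chain with kernel $k_t$, started at $t_1$ and stopped with probability $1-s$ at each stage.

The function $\mathcal E(0,z)$ is the tail of the Maxwell density $z^2e^{-z^2/4}/2\sqrt\pi$, under which $z^2/2$ is a $\chi_3^2$ variable. A gap $z\sqrt t$ closes in a time asymptotically distributed as $tz^2/2\chi_1^2$. Let $\Lambda=1+\chi_3^2/\chi_1^2$, with independent numerator and denominator. Then (11) implies
$$\liminf_{t\to\infty}k_t([\lambda t,\infty))\ge P(\Lambda\ge\lambda).$$
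Since $1/\Lambda$ has the Beta$(\frac12,\frac32)$ law,
$$E\Lambda^\theta=\frac{\Gamma(\frac12-\theta)}{\sqrt\pi\,\Gamma(2-\theta)}.\tag{15}$$

Define $\theta_+(s)\in(0,1/2)$ by $sE\Lambda^{\theta_+}=1$, and take $\theta>\theta_+(s)$. Choose $\Lambda'\ge1$ with finitely many values, such that $sE\Lambda'^{\,\theta}>1$ and $P(\Lambda'\ge\lambda)<P(\Lambda\ge\lambda)$ for all $\lambda>1$. If $t_1$ is large enough, which has positive probability, the chain dominates a product of independent copies $\Lambda'_i$.

Let $\theta'<\theta$ solve $sE\Lambda'^{\,\theta'}=1$. Stop the martingale $s^j(\Lambda_1'\cdots\Lambda_j')^{\theta'}$ at the first index $j_T$ for which the product exceeds $T$. This gives $Es^{j_T}\ge(T\max\Lambda')^{-\theta'}$. The left side is the probability that the product passes $T$ before the chain is stopped. Hence
$$G_s(T)\ge T^{-\theta_+(s)-o(1)}.\tag{16}$$

For $s=1/2$ this is the upper bound in (2). To check the numerical value, note that $\Gamma(1.275)=0.90159\ldots$ and $\Gamma(1.775)=0.92498\ldots$. Thus (15) equals $1.9997\ldots$ at $\theta=0.225$. Its logarithm is convex, with slope greater than $4$ there, so $\theta_+<0.2251$.

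For the lower bound, we apply (11) to all later collisions rather than just the next one. Suppose the tagged particle is at the origin, with a set $\eta$ of particles on its right. Its collision rate after a time $v$ is the probability that it occupies some site $x$ while $x+1$ is also occupied.

Run the dual walkers backward from $x-\frac12$, $x+\frac12$ and $x+\frac32$. They must not meet, the first final gap $g_1$ must contain the origin, and the second final gap $g_2$ must contain a point of $\eta$. Summing over $x$, the rate is
$$E\Big[\sum_{0<y<g_1}\mathbf 1\{\eta\cap(y,y+g_2)\ne\emptyset\};\ \text{no meeting}\Big],\tag{17}$$
where $y$ runs over half-integers.

We apply the Karlin–McGregor determinant [13], with the local limit theorem for $p_v$ and its first two differences. On the event of no meeting, $v^{3/2}$ times the law of $(g_1,g_2)/\sqrt v$ converges, with its moments, to the density
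$$\frac{1}{2\sqrt3\,\pi}\,g_1g_2(g_1+g_2)\,e^{-(g_1^2+g_1g_2+g_2^2)/3}.$$
Use the scaled variables $h=g_2/2$, $w=y+h$ and $x=g_1+h$. Then $v$ times the measure in (17) converges to
$$d\omega=\frac{2}{\sqrt3\,\pi}\,h(x^2-h^2)\,e^{-h^2-x^2/3}\,dh\,dw\,dx,\qquad 0<h<w<x.$$
The total mass of $\omega$ is $\rho$. The mean collision rate $R(T)=dEN/dT$ is therefore asymptotic to $\rho/T$. This constant also appears in [2,6].

Let $R_t(T)$ be the collision rate at time $T>t$ under $P_t^s$. Equation (17) and the bound $c(t)$ on the occupation probabilities give
$$R_t(T)\le R(T-t),\qquad R_t(T)\le\frac{C}{\sqrt{t(T-t)}}.\tag{18}$$
Inequality (11) holds locally uniformly in $(z,z')$, by monotonicity in the interval and continuity of $\mathcal E$. Thus for $\lambda=1+\epsilon>1$,
$$\limsup_{t\to\infty}tR_t(\lambda t)\le u(\lambda)\equiv\frac1\epsilon\int\Big[\operatorname{erf}(h\sqrt\epsilon)-2h\sqrt{\frac\epsilon\pi}\,e^{-\epsilon(h^2+w^2)/2}\Big]d\omega.\tag{19}$$

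Let $\theta_*=\sup\{a\ge0:E\zeta^a<\infty\}$, so that $G_s(t)\le t^{-\theta_*+o(1)}$. Since $\zeta\ge\tau_0$, we have $\theta_*\le1/2$. We claim that $\theta_*>0$ and that
$$\frac{\rho}{\theta_*}+D(\theta_*)\le\frac1{1-s},\qquad D(\theta)=\int_1^\infty\lambda^{\theta-1}[\rho-\lambda u(\lambda)]\,d\lambda.\tag{20}$$
The integral converges absolutely by Eq. (23) below.

To prove (20), take $0\le a<\theta_*<b\le3/4$, or $a=0$ if $\theta_*=0$. For $A\ge1$, set $\varphi(T)=T^a\min(T,A)^{b-a}$. Then $E\varphi(\zeta)<\infty$, and $\varphi(\lambda t)/\varphi(t)$ lies between $\lambda^a$ and $\lambda^b$.

The collisions up to and including $\zeta$ have intensity measure $\nu/(1-s)$. Separating them from the later collisions gives, for any cutoff $T_0$,
$$E\Big[\int_0^{T_0}\varphi R\,dT-\int_{\min(\zeta,T_0)}^{T_0}\varphi R_\zeta\,dT\Big]=\frac{E[\varphi(\zeta);\zeta\le T_0]}{1-s}.\tag{21}$$
Fix $L>1$. When $\zeta=t$ and $T_0>(L+1)t$, the first bound in (18) shows that the bracket is at least
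$$\Psi(t)=\int_0^{Lt}\varphi R\,dT-\int_t^{(L+1)t}\varphi R_t\,dT-\int_{Lt}^\infty[\varphi(T+t)-\varphi(T)]R(T)\,dT.$$
The last integral is at most $CL^{b-1}\varphi(t)$. By the second bound in (18), the bracket is at least $-C_L\varphi(t)$ for every $T_0$. Fatou's lemma therefore gives $E\Psi(\zeta)\le E\varphi(\zeta)/(1-s)$.

On the other hand, (18) and (19) imply
$$\liminf_{t\to\infty}\,\inf_A\frac{\Psi(t)}{\varphi(t)}\ge\frac\rho b+\rho\int_1^L\lambda^{a-1}d\lambda-\int_1^{L+1}\lambda^bu(\lambda)\,d\lambda-CL^{b-1}.\tag{22}$$
As $a,b\to\theta_*$ and then $L\to\infty$, the right side tends to $\rho/\theta_*+D(\theta_*)$, which is infinite if $\theta_*=0$.

If the claim failed, we could therefore fix $a,b,L$ and $\delta>0$ so that $\Psi(t)\ge[(1-s)^{-1}+\delta]\varphi(t)-C$ for all $t$ and $A$. Then $E\varphi(\zeta)\le C/\delta$ uniformly in $A$. Letting $A\to\infty$ would give $E\zeta^b<\infty$, contrary to $b>\theta_*$. This proves (20).

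We now evaluate $u$. Put $Y(w)=\int_w^\infty e^{-x^2/3}dx$, $\beta=\epsilon/2$ and $\beta'=1+\beta$. Integrating over $x$ in (19), and integrating the error function by parts, gives $u=4(3\pi^3\epsilon)^{-1/2}(U_1-U_2)$, where
$$U_1=\int_0^\infty\Big[\big(\tfrac98-\tfrac34h^2\big)e^{-h^2/3}+\tfrac12h^3Y(h)\Big]e^{-\lambda h^2}dh,$$
$$U_2=\int_{0<h<w}h^2e^{-\beta'h^2-\beta w^2}\Big[\tfrac32we^{-w^2/3}+\big(\tfrac32-h^2\big)Y(w)\Big]dh\,dw.$$
In $U_2$ we use the identity
$$\big(\tfrac32-h^2\big)h^2e^{-\beta'h^2}=\partial_h\Big[\Big(\frac{h^3}{2\beta'}-\mu h\Big)e^{-\beta'h^2}\Big]+\mu e^{-\beta'h^2},\qquad\mu=\frac{3\beta}{4\beta'^2}.$$
Every term then reduces to a one-dimensional Gaussian moment, except
$$\int_{0<h<w<x}e^{-\beta'h^2-\beta w^2-x^2/3}\,dh\,dw\,dx=\frac\Theta4\sqrt{\frac{3\pi}{\beta\beta'}}.$$
Here $\Theta$ is the solid angle of the cone after the Gaussian is made isotropic. With $r=1/\lambda$, $p=\sqrt{3+r}$ and $q=\sqrt{1-r}$, the spherical excess formula gives
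$$\Theta=\arctan\frac{pq}{\sqrt{r(1+r)}}-\arctan\frac q{\sqrt{1+r}}.$$
The term $U_1$ contributes $[(3-2r)p+2r^{3/2}]/4q$ to $\pi\lambda u$, and the complete result is
$$\pi\lambda u=\frac{pq\,(9+18r-r^2+2r^3)}{4(1+r)^2(3-r)}+\frac{r^{3/2}q\,(4+r)}{2(1+r)^2}-\frac{3r^{3/2}\,\Theta}{(1+r)^{5/2}}.\tag{23}$$

No numerical quadrature is needed to bound $D$. Let $f(r)=\pi r^{-3/2}(\rho-\lambda u)$, so that
$$D(\theta)=\frac1\pi\int_0^1r^{1/2-\theta}f(r)\,dr,\qquad f(0)=\frac{3\pi}4-2,\qquad f(1)=\frac{3\sqrt3}4.$$
The derivative of the solid angle is
$$\frac{d\Theta}{dr}=\frac1{2q\sqrt{1+r}}\Big[1-\frac{3+6r-r^2}{(3-r)p\sqrt r}\Big].$$
Differentiating (23), and using $(3-2r)^2p^2=27q^2+4r^3$, we find
$$(1+r)f'+\frac52f=\frac1q\Big[1+\frac{3r^{3/2}(5-r)}{2p(3-r)^2}+\frac{\sqrt r}{2p(1+\kappa)}\Big],\qquad\kappa=\Big(1+\frac{4r^3}{27q^2}\Big)^{-1/2}.\tag{24}$$
Each term on the right increases with $r$. Hence $(1+r)^{7/2}f'$ is increasing. Its initial value is $6-15\pi/8>0$, so $f$ is increasing.

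The right side of (24) has the primitive
$$-2q+\frac32\arcsin\frac{p\sqrt r}{3-r}+\frac1{4r^{3/2}}\Big[3\sqrt3(1-2r)-\frac{pq(3-2r)(3-4r)}{3-r}\Big],$$
which runs from $-2$ at $r=0$ to $3(\pi-\sqrt3)/4$ at $r=1$. The left side integrates to $2f(1)-f(0)+\frac32\int_0^1f\,dr$. Therefore $\int_0^1f\,dr=\pi(1-2\rho)$.

Chebyshev's integral inequality for the increasing functions $f$ and $r^{1/2-\theta}$ now gives $D(\theta)\ge(1-2\rho)/(\frac32-\theta)$ for $\theta\le1/2$. By (20), $\theta_*$ is at least the root $\theta_-(s)\in(0,1/2)$ of
$$\frac\rho\theta+\frac{1-2\rho}{\frac32-\theta}=\frac1{1-s},\tag{25}$$
since the left side decreases from $\infty$ to $1$ on that interval. Thus
$$G_s(t)\le t^{-\theta_-(s)+o(1)}.\tag{26}$$
For $s=1/2$, Eq. (25) reads $4\theta^2-2(2+3\rho)\theta+3\rho=0$. Its smaller root is the value $\theta_-=0.22175\ldots$ given in (3). This completes the proof of (2).

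Finally, consider the even exponent. Given $X_0$, the two sides are independent, and $P(\tau_{-1}>t\mid X_0)$ increases with the path $X_0$. So does $N(t)$, because it counts the labels $j\ge1$ whose free walker reaches $X_0$ by time $t$ and before meeting free walker $j+1$. The path $X_0$ is the difference of two independent Poisson processes, so increasing functions of it are positively correlated [14]. Hence $H_s(t)\le c(t)G_s(t)$, which gives the lower bound in (4).

For the upper bound, note that on $\{\tau_{-1}>t\}$ the tagged walker is the leftmost member of its cluster. In each bulk collision, the left cluster has exactly one such member. Translation invariance then gives
$$E[N(t);\tau_{-1}>t]=\int_0^tJ(v)\,P_v^0(\text{the gap $g$ to the left of the collision is still open at time }t)\,dv.$$
A gap $g$ stays open for a time $t-v$ with probability at most $g\,c(t-v)$. Summing (9) over $j$ at $i=0$, and using reflection symmetry, we have at time $v$
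$$J(v)\,E_v^0[g]\le J(v)\sum_{j\ge0}F(j)+c(v)^2\simeq\frac2{\pi v}.$$
We use this for $v<t/2$, while the range $v>t/2$ contributes at most $c(t/2)$. It follows that $E[N(t)\mid\tau_{-1}>t]\le(2/\pi+o(1))\ln t$. Jensen's inequality yields $H_{1/2}(t)\ge c(t)\,t^{-(2/\pi)\ln2-o(1)}$, which completes the proof of (4).

To summarize, the alternation observed by FKR holds for every fixed particle, and the odd exponent lies between $0.2217$ and $0.2251$. This interval is about thirteen times narrower than the one between their two bounds, and three times narrower than their numerical error bar. Inequalities (16) and (26) hold for all $0<s<1$. They therefore also apply to a walker exposed on one side to the domain walls of a zero-temperature Potts chain with $1/s$ states, at equal diffusivities.

We have not proved that $-\ln S_n(t)/\ln t$ converges, nor found the exact exponents. The bounds on the even exponent are also much wider than those on the odd one, and our lower bound $0.7217$ falls short of the value $3/4$ suggested by FKR.

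---

[1] A. J. Bray, S. N. Majumdar, and G. Schehr, Adv. Phys. **62**, 225 (2013).

[2] L. Frachebourg, P. L. Krapivsky, and S. Redner, J. Phys. A **31**, 2791 (1998); arXiv:cond-mat/9710252.

[3] B. Derrida, V. Hakim, and V. Pasquier, Phys. Rev. Lett. **75**, 751 (1995); J. Stat. Phys. **85**, 763 (1996).

[4] W. FitzGerald, R. Tribe, and O. Zaboronski, Ann. Probab. **50**, 2409 (2022).

[5] W. FitzGerald, arXiv:2612.26655 (2026).

[6] C. Monthus, Phys. Rev. E **54**, 4844 (1996).

[7] R. Rajesh and O. Zaboronski, arXiv:cond-mat/0404025 (2004).

[8] J. L. Spouge, Phys. Rev. Lett. **60**, 871 (1988).

[9] T. E. Harris, Ann. Probab. **5**, 451 (1977).

[10] B. Garrod, M. Poplavskyi, R. Tribe, and O. Zaboronski, Ann. Henri Poincaré **19**, 3635 (2018).

[11] C. M. Fortuin, P. W. Kasteleyn, and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971).

[12] W. D. Kaigh, Ann. Probab. **4**, 115 (1976).

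[13] S. Karlin and J. McGregor, Pacific J. Math. **9**, 1141 (1959).

[14] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Ch. 20.
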